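\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{question}{Question}

\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\pow}{\mathcal P}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
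\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{Rigid ideals on all successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal is \emph{rigid} if the identity is the only automorphism of its quotient algebra. We show that, relative to a huge cardinal, it is consistent with $\GCH$ that every successor cardinal carries a rigid normal saturated ideal. This includes $\aleph_{\omega+1}$ and all other successors of singular cardinals. At the successor of a regular cardinal, rigidity adds no consistency strength to saturation: under $\GCH$, a cardinal of this kind that carries a saturated ideal carries a rigid one after adding Cohen sets. In particular, $\GCH$ together with a rigid saturated ideal on $\omega_1$ is equiconsistent with a Woodin cardinal. We also obtain normal saturated ideals on $\kappa$ whose quotients have exactly $2^\kappa$ automorphisms, answering a question of Cody and Eskew.
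\end{abstract}

\maketitle

\section{Introduction}

Call an ideal \emph{rigid} if its quotient boolean algebra has no automorphism besides the identity. The first rigid saturated ideals came from Martin's Axiom. Woodin \cite{Woo} showed that under $\mathrm{MA}_{\omega_1}$ all saturated ideals on $\omega_1$ are rigid, and Larson \cite{Lar} weakened the hypothesis. Cody and Eskew \cite{CE} showed that $\GCH$ is no obstacle: from an almost-huge cardinal they forced $\GCH$ with a rigid saturated ideal on $\mu^+$, for a given regular uncountable $\mu$.

Eskew \cite{EskR} went further in two directions, both starting from a huge cardinal. He found a model of $\GCH$ in which $\pow_\kappa\lambda$ carries a rigid saturated ideal whenever $\kappa$ is the successor of a regular cardinal and $\lambda\geq\kappa$ is regular. In another model he obtained the same conclusion for the successor $\kappa$ of one singular cardinal of uncountable cofinality. These theorems do not cover $\aleph_{\omega+1}$, and he points out that it is hard to combine them. On the other hand, if rigidity is not required, Foreman \cite{ForM} had shown from a huge cardinal that all successor cardinals can carry saturated ideals at once. Our main theorem gives rigidity on this whole range, from the same hypothesis.

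\begin{theorem}\label{thm_global}
Suppose $\delta$ is a huge cardinal. Then there is a forcing extension in which $\delta$ is inaccessible, and $V_\delta$ satisfies $\GCH$ and the statement that every successor cardinal $\kappa$ carries a rigid normal saturated ideal. Moreover, in this model $\pow_\kappa(\kappa^{+n})$ carries a rigid saturated ideal for every successor cardinal $\kappa$ and every $n<\omega$.
\end{theorem}

Cutting the model off at its least inaccessible, if it has one, we get such ideals on all regular uncountable cardinals. Unlike the theorems of \cite{EskR}, Theorem \ref{thm_global} says nothing about $\pow_\kappa\lambda$ for $\lambda>\kappa^{+\omega}$.

The constructions of \cite{CE} and \cite{EskR} under $\GCH$ all use an almost-huge embedding. The next theorem shows that, at the successor of a regular cardinal, an arbitrary saturated ideal is enough.

\begin{theorem}\label{thm_local}
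Suppose $\GCH$ holds, $\mu$ is regular, and $\kappa=\mu^+$ carries a saturated ideal. Then $\Add(\mu,\kappa)*(\dot{\Add}(\kappa)\times\dot{\Add}(\kappa^+))$, which preserves cofinalities and $\GCH$, forces that $\kappa$ carries a rigid normal saturated ideal.
\end{theorem}

For $\omega_1$ this determines the exact consistency strength.

\begin{corollary}\label{cor_woodin}
The theory $\mathrm{ZFC}+\GCH+{}$``there is a rigid saturated ideal on $\omega_1$'' is equiconsistent with $\mathrm{ZFC}+{}$``there is a Woodin cardinal.''
\end{corollary}

Cody and Eskew observed that the quotient by a nonrigid normal ideal on a successor cardinal $\kappa$ has at least $2^\kappa$ automorphisms. They asked whether, for a precipitous normal ideal, the number can lie strictly between $1$ and $2^{2^\kappa}$. It can.

\begin{theorem}\label{thm_count}
In the model of Theorem \ref{thm_global}, every successor cardinal $\kappa$ also carries a normal saturated ideal whose quotient has exactly $2^\kappa$ automorphisms. The same holds for the cardinal $\kappa$ in the model of Theorem \ref{thm_local}.
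\end{theorem}

In the $\GCH$ models of \cite{CE} and \cite{EskR}, the forcing that collapses the large cardinal is designed to have a unique generic filter, in the spirit of Friedman and Magidor \cite{FM}. We leave the collapse alone and enlarge the quotient algebra instead. To extend a generic embedding through a Cohen subset of $\kappa$, one builds a filter in $\kappa^+$ steps, with a free choice at each step, much as in Kunen and Paris \cite{KP}. We use these choices to write a set $A$ into the embedding. This set determines the embedding, and it can be recognized in the generic extension because it lists those trees, from a fixed family of Suslin trees, that have acquired branches. The coding survives the forcing that makes the predecessor of $\kappa$ singular.

Several ingredients are borrowed. The trees come from Kunen's decomposition of Cohen forcing \cite{Kun}. Recording information by adding branches to independent Suslin trees is a known device; see \cite{FH} and \cite{Hof}. The $\omega$-step recursion by which $A$ codes itself is modeled on the rigid collapse of \cite{EskR}. The plan of preparing a huge cardinal and then applying Radin forcing with interleaved collapses follows \cite{ForM} and \cite{EskL}.

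Section \ref{sec_coding} contains the coding argument and the proof of Theorem \ref{thm_local}. Theorem \ref{thm_global} is proved in Sections \ref{sec_prep} and \ref{sec_radin}, and Theorem \ref{thm_count} in Section \ref{sec_count}.

\section{Preliminaries}\label{sec_prelim}

Conditions in $\Col(\kappa,\lambda)$ are functions from ordinals below $\kappa$ into $\lambda$. If $\kappa^{<\kappa}=\kappa$, then $\Col(\kappa,\kappa)$ is equivalent to $\Add(\kappa)$. We say that $\bP$ \emph{absorbs} $\bQ$ if $\bQ$ regularly embeds into the completion $\mathcal B(\bP)$. For regular $\theta$, an iteration $\bP*\dot\bQ$ is $\theta$-c.c.\ if and only if $\bP$ is $\theta$-c.c.\ and forces $\dot\bQ$ to be so. The following facts, and the standard methods for lifting embeddings, can be found in \cite{CumH}.

\begin{fact}\label{fact_forcing}
Let $\theta$ be regular.
\begin{enumerate}
\item (Easton) If $\bP$ is $\theta$-c.c.\ and $\bQ$ is ${<}\theta$-closed, then $\bP$ is $\theta$-c.c.\ in $V^{\bQ}$, and $\bQ$ adds no ${<}\theta$-sequences of ordinals to $V^{\bP}$.
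\item If $\gamma^{<\theta}=\gamma\geq\theta$ and $\bQ$ is ${<}\theta$-closed of size at most $\gamma$, then $\bQ\times\Col(\theta,\gamma)$ is equivalent to $\Col(\theta,\gamma)$.
\end{enumerate}
\end{fact}

Let $\kappa$ be a successor cardinal and $\lambda\geq\kappa$ an ordinal. A \emph{saturated ideal on $\pow_\kappa\lambda$} is a proper, normal, fine, $\kappa$-complete ideal whose quotient is $|\lambda|^+$-c.c. Up to isomorphism only $|\lambda|$ matters. When $\lambda=\kappa$, such an ideal concentrates on $\kappa$ and is just a normal saturated ideal on $\kappa$. If $\kappa$ carries any $\kappa$-complete $\kappa^+$-saturated ideal, then it carries a normal one.

\begin{fact}[See \cite{ForH}]\label{fact_sat}
Let $I$ be a saturated ideal on $\pow_\kappa\lambda$. The quotient $\pow(\pow_\kappa\lambda)/I$ is complete, and its suprema are given by diagonal unions. If $G$ is generic for it, then the ultrapower by $G$ is well-founded. The ultrapower map $j:V\to M$ has critical point $\kappa$, $j(\kappa)=(|\lambda|^+)^V$, $[\mathrm{id}]_G=j[\lambda]$, and $M$ is closed under $\lambda$-sequences from $V[G]$.
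\end{fact}

\begin{lemma}\label{lem_derived}
Suppose $\bF$ is $|\lambda|^+$-c.c.\ and forces that $\dot U$ is an ultrafilter on $\pow(\pow_\kappa\lambda)^V$ which is fine, and normal and $\kappa$-complete for sequences in $V$. Then $J=\{Y:{}\Vdash Y\notin\dot U\}$ is a saturated ideal, and $[Y]\mapsto\|Y\in\dot U\|$ is a complete embedding of its quotient into $\mathcal B(\bF)$. Thus $\dot U$ is forced to be generic for the quotient, and every generic filter for the quotient is a value of $\dot U$ in some further extension.
\end{lemma}

\begin{proof}
The ideal inherits normality, fineness and completeness from $\dot U$. The map is an injective homomorphism, so $J$ is saturated. It sends diagonal unions to suprema, so it is complete.
\end{proof}

\begin{definition}
A pair $(\kappa,\lambda)$ is \emph{good} if $\kappa\leq\lambda$, $\kappa$ is a successor cardinal, $\lambda^{<\lambda}=\lambda$, $2^\lambda=\lambda^+$, and there is a saturated ideal on $\pow_\kappa\lambda$ whose quotient absorbs $\Col(\kappa,\lambda)$.
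\end{definition}

By Easton's lemma, a good pair $(\kappa,\lambda)$ stays good after ${<}\lambda^+$-closed forcing.

\begin{lemma}\label{lem_good}
Suppose $\kappa=\mu^+=2^\mu\leq\lambda=\lambda^{<\lambda}$ and $\theta=\lambda^+=2^\lambda$. Suppose some $\theta$-c.c.\ forcing adds an elementary embedding $j:V\to N$ with critical point $\kappa$ and $j(\kappa)=\theta$, where $N$ is transitive and contains both $j[\lambda]$ and a $V$-generic filter $H\subseteq\Col(\kappa,\lambda)$. Then $(\kappa,\lambda)$ is good.
\end{lemma}

\begin{proof}
Let $U=\{Y:j[\lambda]\in j(Y)\}$ and let $I$ be the ideal given by Lemma \ref{lem_derived}. Let $j_U:V\to N_U$ be the ultrapower and $k:N_U\to N$ the factor map. Then $k$ fixes each subset of $\mu$, and hence each ordinal below $(\mu^+)^{N_U}=\theta$. Fix a surjection $e:\kappa\to\pow(\mu)$. Every subset of $\mu$ in $N$ has the form $j(e)(\xi)=k(j_U(e)(\xi))=j_U(e)(\xi)$ with $\xi<\theta$, and so lies in $N_U$. Since $|\lambda|^N=\mu$, the filter $H$ is coded by such a set, and $H\in V[U]$.

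So the quotient by $I$ has a name $\dot H$ for a $V$-generic filter. There is $p$ such that $\|q\in\dot H\|\neq0$ for all $q\leq p$, since otherwise $\dot H$ would miss a dense set. The cone below $p$ is isomorphic to $\Col(\kappa,\lambda)$, so the restriction of $I$ to $\|p\in\dot H\|$ is as required.
\end{proof}

\section{Rigidity from Cohen sets}\label{sec_coding}

We first describe the trees. Suppose $\lambda^{<\lambda}=\lambda$ is uncountable and $\theta=\lambda^+=2^\lambda$. Let $\bS$ be the set ${}^{<\theta}2$, where $t\leq s$ if $\dom s\subseteq\dom t$ and $t$ disagrees with $s$ at fewer than $\lambda$ places. A generic filter $T\subseteq\bS$ is a subtree of ${}^{<\theta}2$ of height $\theta$. Each level consists of all modifications of one function at fewer than $\lambda$ places, and so has size at most $\lambda$. We force with $T$ ordered by extension, and write $X:\theta\to2$ for the generic branch.

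Let $\Sigma$ be the set of nonempty finite sequences from $\theta$, and fix in $V$ a partition $\la E_\sigma:\sigma\in\Sigma\ra$ of $\theta$ into unbounded sets. Put $T_\sigma=\{s\rest E_\sigma:s\in T\}$. A \emph{branch} of $T_\sigma$ is a function $y:E_\sigma\to2$ with $y\rest\alpha\in T_\sigma$ for all $\alpha<\theta$.

\begin{lemma}\label{lem_tree}
The poset $\bS$ is ${<}\theta$-closed. If $\bD\in V$ is $\theta$-c.c.\ and $D\times(T*X)$ is generic for $\bD\times(\bS*\dot T)$, then:
\begin{enumerate}
\item $V[D][T][X]$ and $V[D]$ have the same $\lambda$-sequences of ordinals;
\item $\bD\times T$ is $\theta$-c.c.\ in $V[T]$;
\item for each $\sigma$, the tree $T_\sigma$ has no branch in $V[T][D][X\rest(\theta\setminus E_\sigma)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a descending sequence $\la s_i:i<\rho\ra$ with $\rho\leq\lambda$, let $t_i$ be the function on $\dom s_i$ that extends $\bigcup_{k<i}t_k$ and agrees with $s_i$ elsewhere. By induction and the regularity of $\lambda$, it differs from $s_i$ at fewer than $\lambda$ places. So $\bigcup_i t_i$ is a lower bound.

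The pairs $(s,\check s)$ form a dense subset of $\bS*\dot T$, ordered by literal extension. This subset is ${<}\theta$-closed, so Easton's lemma gives (1) and shows that $\bD$ is $\theta$-c.c.\ in $V[T][X]$.

For (2) it remains to see that $T$ is $\theta$-c.c.\ in $V[T]$. Let $\dot O$ name a dense open subset of $T$, and let $s\in\bS$. For $a\in[\dom s]^{<\lambda}$ and $t\supseteq s$, let $t^a$ be $t$ with its values on $a$ reversed. Since $t$ and $t^a$ are equivalent in $\bS$, there is $t\supseteq s$ with $t\Vdash t^a\in\dot O$, and this property passes to all $t'\supseteq t$. Extend $s$ in $\lambda$ steps to handle every $a\in[\dom s]^{<\lambda}$, and repeat this procedure $\lambda$ times. The union $t$ forces $t^a\in\dot O$ for all $a\in[\dom t]^{<\lambda}$; that is, it forces a whole level of $T$ into $\dot O$. Hence every maximal antichain of $T$ has bounded height, and so has size at most $\lambda$.

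For (3), let $T^\sigma=\{s\rest(\theta\setminus E_\sigma):s\in T\}$. If $s,t\in T$ have the same length, then $s\rest E_\sigma\cup t\rest(\theta\setminus E_\sigma)\in T$. So the two restriction maps embed $T$ densely into $T_\sigma\times T^\sigma$. By (2), $T_\sigma$ is $\theta$-c.c.\ in the model in question. But from a branch $y$ we would get an antichain of size $\theta$, by taking $y\rest(\xi+1)$ with its last value reversed, for $\xi\in E_\sigma$.
\end{proof}

The next definition isolates what we need from the forcing that will later act at and below $\mu$.

\begin{definition}
A poset $\bQ$ is \emph{$\mu$-separated} if it is a union of centered sets $\bQ_\iota$, $\iota<\mu$, with the following property. Whenever $p\perp q$, there are $\iota<\mu$ and $q'\leq q$ in $\bQ_\iota$ such that $p$ is incompatible with every member of $\bQ_\iota$.
\end{definition}

If $K\subseteq\bQ$ is generic and $x=\{\iota<\mu:K\cap\bQ_\iota\neq\emptyset\}$, a density argument gives
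\begin{equation}\label{eq_recover}
K=\{p\in\bQ:\text{for all $\iota\in x$, $p$ is compatible with some member of $\bQ_\iota$}\}.
\end{equation}

\begin{theorem}\label{thm_coding}
Suppose $(\kappa,\lambda)$ is good, $\kappa=\mu^+$, $\theta=\lambda^+$, and $\gamma^{<\theta}=\gamma\geq\theta$. Let $\bQ$ be $\mu$-separated of size at most $\lambda$. Let $\bH=\Col(\kappa,\nu)\times\bH'$, where $\kappa\leq\nu\leq\lambda$ and $\bH'$ is ${<}\kappa$-directed closed of size at most $\lambda$. Then $\bQ\times\bH\times\Col(\theta,\gamma)$ forces that there is a rigid saturated ideal on $\pow_\kappa\lambda$.
\end{theorem}

\begin{proof}
In the extension, $\kappa=|\mu|^+$ and $\theta=|\lambda|^+$. The poset $\Col(\theta,\gamma)$ is equivalent to $\Col(\theta,\gamma)\times\bS$, and it changes neither $\bS$ nor the hypotheses on $\kappa$, $\lambda$, $\bQ$ and $\bH$. So after forcing with it first, we need only prove the conclusion for $\bQ\times\bH\times\bS$.

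Let $\bB$ be the quotient by an ideal witnessing that $(\kappa,\lambda)$ is good. By Fact \ref{fact_forcing}(2) we may fix a regular embedding of $\bH$ into $\bB$. For generic $G\subseteq\bB$, let $j:V\to M$ be the ultrapower map and $H\subseteq\bH$ the induced generic filter. The poset $j(\bQ)$ is $\mu$-centered in $M$ and hence in $V[G]$. Thus $\bD=\bB*j(\bQ)$ is $\theta$-c.c.

If $G*\hat K\subseteq\bD$ is generic, put $K=j^{-1}[\hat K]$. Each maximal antichain $\mathcal A\subseteq\bQ$ in $V[H]$ has size at most $\mu$, so it lies in $V$ and $j(\mathcal A)=j[\mathcal A]$. Therefore $K\times H$ is generic over $V$. Any given condition of $\bQ\times\bH$ can be put into $K\times H$ by choosing first $G$ and then $\hat K$. So this defines a regular embedding of $\bQ\times\bH$ into $\mathcal B(\bD)$.

Now let $K\times H\times T$ be any generic filter for $\bQ\times\bH\times\bS$, and let
\[W=V[K\times H\times T],\qquad\bF=(\bD/(K\times H))\times T.\]
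By Lemma \ref{lem_tree}(2), $\bF$ is $\theta$-c.c.\ in $W$. Force with $\bF$ over $W$, obtaining $G*\hat K$ and $X$. We will define an ultrafilter in this extension.

Fix in $V$ a well-order $\lhd$ of $\bH$ and enumerations $\la Y_\xi:\xi<\theta\ra$ of $\pow(\pow_\kappa\lambda)$, $\la\sigma_i:i<\theta\ra$ of $\Sigma$, and $\la f_i:i<\theta\ra$ of the functions from $\pow_\kappa\lambda$ to the dense open subsets of $\bH$. Then $\la[f_i]_G:i<\theta\ra$ lists the dense open subsets of $j(\bH)$ in $M$. Define $A\subseteq\Sigma$ by recursion on length:
\begin{align*}
\la\xi\ra\in A&\iff Y_\xi\in G,\\
\sigma\cat\la\xi\ra\in A&\iff\sigma\in A,\ \xi\in E_\sigma\text{ and }X(\xi)=1\qquad(\sigma\in\Sigma).
\end{align*}
From $A$ we can read off $G$, and also $X\rest E_\sigma$ for every $\sigma\in A$. If $\sigma\notin A$, the recursion never consults $X\rest E_\sigma$, so $A$ can be computed from $G$ and $X\rest(\theta\setminus E_\sigma)$.

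Write $H=H_0\times H'$ and $h=\bigcup H_0:\kappa\to\nu$. Fix $\varepsilon<2$; both values will be used in Section \ref{sec_count}. We build a descending sequence $\la m_i:i<\theta\ra$ in $j(\bH)$, where ``least'' refers to $j(\lhd)$.
\begin{itemize}
\item The first coordinate of $m_0$ is $(j\circ h)\cat\la\varepsilon\ra$. The second is least such that $m_0$ is below every member of $j[H]$.
\item Given $m_i$, append to its first coordinate the value $1$ if $\sigma_i\in A$, and $0$ otherwise. Let $m_{i+1}$ be the least extension of the result in $[f_i]_G$.
\item At a limit $i$, let $m_i$ be the least lower bound of $\la m_k:k<i\ra$.
\end{itemize}
The first step is possible because $j[H]\in M$ is a directed set of size at most $\lambda<j(\kappa)$. For limit steps, note that the construction takes place in $V[G][T][X]$. By Lemma \ref{lem_tree}(1), the sequence $\la m_k:k<i\ra$ belongs to $V[G]$, and hence to $M$, where $j(\bH)$ is ${<}\theta$-closed.

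The $m_i$ generate an $M$-generic filter $\hat H\supseteq j[H]$. Since $\hat K$ is generic over $V[G][T][X]\supseteq M[\hat H]$, the embedding lifts to
\[j:V[K\times H]\to M[\hat K\times\hat H].\]
Let $U=\{Y\in\pow(\pow_\kappa\lambda)^{V[K\times H]}:j[\lambda]\in j(Y)\}$. In $V[K\times H]$ the set $\pow_\kappa\lambda$ has size $|\lambda|$, by counting $\bQ$-names, and $\bS$ adds no $\lambda$-sequences to this model. So $U$ measures all subsets of $\pow_\kappa\lambda$ in $W$, and it is normal and $\kappa$-complete for sequences in $W$. Let $J\in W$ be the saturated ideal given by Lemma \ref{lem_derived} for $\bF$ and $\dot U$.

\begin{claim}\label{claim_inter}
There are absolute operations $\Phi$ and $\Psi$, with parameters in $W$, such that $\bF$ forces $U=\Phi(A)$ and $A=\Psi(U)$.
\end{claim}

\begin{proof}
From $A$ we obtain $G$, and thus the restriction of $j$ to any given rank of $V$. Then we run the recursion above to obtain $\hat H$. The set $x\subseteq\mu$ in \eqref{eq_recover} is fixed by the lifted embedding. So $\hat K$ consists of those $p\in j(\bQ)$ that are compatible with some member of $j(\bQ_\iota)$ for each $\iota\in x$. Having $\hat K\times\hat H$, we obtain the lifted embedding and $U$.

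Conversely, every element of $M[\hat K\times\hat H]$ has the form $j(f)(j[\lambda])$ with $f\in V[K\times H]$. So the lifted embedding is the ultrapower map of $V[K\times H]$ by $U$, and from $U$ we obtain $G$ and $j(h)$. We now recover the $m_i$ and $A$ together by recursion: if the first coordinate of $m_i$ has length $\zeta$, then $\sigma_i\in A$ if and only if $j(h)(\zeta)=1$.
\end{proof}

\begin{claim}\label{claim_branches}
$\bF$ forces that $A=\{\sigma\in\Sigma:T_\sigma\text{ has a branch in }W[U]\}$.
\end{claim}

\begin{proof}
If $\sigma\in A$, then the branch $X\rest E_\sigma$ belongs to $W[A]=W[U]$. If $\sigma\notin A$, then $V[T][G*\hat K][X\rest(\theta\setminus E_\sigma)]$ includes $W$ and contains $A$, so it includes $W[U]$. By Lemma \ref{lem_tree}(3), it contains no branch of $T_\sigma$.
\end{proof}

By the two claims and Lemma \ref{lem_derived}, every $W$-generic filter $U$ for the quotient by $J$ satisfies
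\begin{equation}\label{eq_definable}
U=\Phi(\{\sigma\in\Sigma:T_\sigma\text{ has a branch in }W[U]\}).
\end{equation}
If $\pi\in W$ is an automorphism of the quotient, then $\pi[U]$ is generic and $W[\pi[U]]=W[U]$. By \eqref{eq_definable}, $\pi[U]=U$. As this holds for every generic $U$, the map $\pi$ is the identity.
\end{proof}

To apply this to an arbitrary saturated ideal, we need only arrange the absorption.

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $\theta=\kappa^+$. Let $G$ be generic for the quotient by a normal saturated ideal on $\kappa$, with ultrapower map $j:V\to M$. In $V[G]$ we have $\mu^{<\mu}=\mu$ and $\theta=\mu^+$. By a lemma of Shelah \cite[Chapter XIII, Lemma 4.9]{She}, a forcing that preserves the successor of a regular cardinal $\kappa$ forces $\cf(\kappa)=\cf(|\kappa|)$. So $\cf(\kappa)=\mu$ in $V[G]$. Every ${<}\mu$-sequence from $\kappa$ in $V[G]$ therefore belongs to $j({}^{<\mu}\alpha)=({}^{<\mu}\alpha)^V$ for some $\alpha<\kappa$.

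The poset $j(\Add(\mu,\kappa))=\Add(\mu,\theta)^{V[G]}$ is $\theta$-c.c.\ in $V[G]$. Let $\hat L$ be generic for it over $V[G]$, and let $L$ be its restriction to the first $\kappa$ coordinates. Then $L$ is $\Add(\mu,\kappa)^V$-generic over $V[G]$, and $j$ lifts to $j:V[L]\to M[\hat L]$. The model $V[G][\hat L]$ is a $\theta$-c.c.\ extension of $V[L]$, and $M[\hat L]$ is closed under $\kappa$-sequences from it.

The poset $\Col(\kappa,\kappa)^{V[L]}$ has size $\kappa$ in $V[L]$, and all ${<}\mu$-sequences from $\kappa$ in $V[G][L]$ lie in $V$. So in $V[G][L]$ this poset is ${<}\mu$-closed and has size $\mu$. By Fact \ref{fact_forcing}(2), the next coordinate of $\hat L$ adds a generic filter for it, and this filter belongs to $M[\hat L]$. By Lemma \ref{lem_good}, the pair $(\kappa,\kappa)$ is good in $V[L]$. Now apply Theorem \ref{thm_coding} there, with $\nu=\lambda=\kappa$, $\gamma=\theta$, and $\bQ$ and $\bH'$ trivial. The preservation of cofinalities and $\GCH$ is standard.
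\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_woodin}]
If $\delta$ is a Woodin cardinal, then $\Col(\omega_1,{<}\delta)$ forces that there is a saturated ideal on $\omega_1$; see \cite[Chapter 2]{Woo}, which refines a theorem of \cite{FMS}. We may start from a model of $\GCH$, and then Theorem \ref{thm_local} applies in the extension. Conversely, by Jensen and Steel \cite{JS}, the consistency of a saturated ideal on $\omega_1$ implies that of a Woodin cardinal.
\end{proof}

\section{Preparing a huge cardinal}\label{sec_prep}

In this section we produce many good pairs below a cardinal that remains large enough for Radin forcing.

\begin{proposition}\label{prop_prep}
Suppose $\delta$ is huge. There are a set $Z\subseteq\delta$ and a forcing extension $V_1$ in which the following hold.
\begin{enumerate}
\item Each $\alpha\in Z\cup\{\delta\}$ is inaccessible, and $2^\alpha=\alpha^+$ for all $\alpha\in Z\cup\{\omega,\delta\}$.
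\item If $\alpha<\beta$ belong to $Z\cup\{\omega\}$, then $(\alpha^+,\beta)$ is good.
\item In some forcing extension $V_2$ of $V_1$ there is an elementary $j:V_1\to M$ with critical point $\delta$ and $\delta\in j(Z)$, such that $V_1$, $V_2$ and $M$ have the same $H(\delta^{++})$.
\end{enumerate}
\end{proposition}

Write $\kappa\to\theta$ if there is an elementary $i:V\to N$ with critical point $\kappa$, $i(\kappa)=\theta$ and $N^{<\theta}\subseteq N$. This is equivalent to the existence of a certain tower of measures, a statement about $V_{\theta+1}$. The embedding generated by the tower also satisfies $\sup i[\theta]=i(\theta)<\theta^+$. See \cite[Theorem 24.11]{Kan} and \cite[Section 2]{EskL}.

We use a form of Shioya's Easton collapse \cite{Shi}. For $\mu$ regular and $\kappa>\mu$ Mahlo, let $\bE(\mu,\kappa)$ be the Easton-support product of $\Col(\mu,\gamma)$ over the inaccessible $\gamma\in(\mu,\kappa)$. It is $\kappa$-c.c.\ of size $\kappa$, and it forces $2^\mu=\mu^+=\kappa$. Directed sets of size less than $\mu$ have infima, given by coordinatewise unions.

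\begin{proof}[Proof of Proposition \ref{prop_prep}]
Let $j:V\to M_0$ witness that $\delta$ is huge, and let $\mathcal U$ be the derived normal measure. Since $V_{j(\delta)+1}\subseteq M_0$, we have $\delta\to j(\delta)$ in $M_0$. So $\alpha\to\delta$ for $\mathcal U$-almost all $\alpha$. For each such $\alpha$ this holds in $M_0$ too, so $\alpha\to\beta$ for $\mathcal U$-almost all $\beta$. A diagonal intersection gives a set $S\in\mathcal U$ of measurable cardinals such that $\alpha\to\beta$ whenever $\alpha<\beta$ are in $S$.

Let $Z\in\mathcal U$ be the set of members of $S$ that are limit points of $S$. For $\alpha\in Z\cup\{\omega,\delta\}$, let $\alpha^*$ be the least member of $j(S)$ above $\alpha$. Let $\bP_{\delta+1}$ be the Easton-support iteration that forces with $\bE(\alpha,\alpha^*)$ at each such $\alpha$ and is trivial elsewhere. Let $V_1=V[G_{\delta+1}]$ be a generic extension. For $\alpha\in Z\cup\{\delta\}$, the poset $\bP_\alpha$ has size at most $\alpha$ and keeps $\alpha$ inaccessible. The next nontrivial stage after any $\alpha$ is an inaccessible above $\alpha^*$. So (1) holds, with $\alpha^+=\alpha^*$ in $V_1$.

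For (3), write $G_{\delta+1}=G_\delta*g$. The iteration $j(\bP_\delta)$ begins with $\bP_{\delta+1}$. Force with the rest of it to obtain $\hat G$, and lift $j$ to a map from $V[G_\delta]$ to $M_0[\hat G]$. The latter model is closed under $j(\delta)$-sequences from $V[\hat G]$, so $j[g]$ has an infimum in $j(\bE(\delta,\delta^*))$. Force below it and lift $j$ again. Both further forcings are closed well beyond $\delta^{++}$, so $H(\delta^{++})$ is as required.

For (2), put $\mu=\alpha$, $\kappa=\alpha^*$, $\lambda=\beta$ and $\theta=\beta^*$. The iteration after stage $\beta$ is ${<}\theta$-closed, so it suffices to verify the hypothesis of Lemma \ref{lem_good} in $V[G_{\beta+1}]$. Work in $V'=V[G_\alpha]$. Since $|\bP_\alpha|<\kappa$, the tower embedding for $\kappa\to\theta$ lifts to $i:V'\to N$ with the same properties. The iteration from stage $\alpha$ through stage $\beta$ has the form
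\[\bL*\dot\bE(\lambda,\theta),\qquad\bL=\bE(\mu,\kappa)*\dot\bP,\]
where $|\bL|\leq\lambda$ and $\dot\bP$ is forced to be ${<}\kappa$-directed closed.

\begin{claim}
The poset $i(\bE(\mu,\kappa))=\bE(\mu,\theta)$ absorbs $\bL*(\dot\bE(\lambda,\theta)\times\dot\Col(\kappa,\lambda))$, by an embedding that is the identity on $\bE(\mu,\kappa)$.
\end{claim}

\begin{proof}
The product $\bE(\mu,\theta)$ has $\bE(\mu,\kappa)\times\Col(\mu,\lambda)\times\bE'$ as a factor, where $\bE'$ is its restriction to the coordinates above $\lambda$. After forcing with $\bE(\mu,\kappa)$, the poset $\Col(\mu,\lambda)$ is unchanged and absorbs $\bP*\dot\Col(\kappa,\lambda)$, by Fact \ref{fact_forcing}(2).

For inaccessible $\gamma\in(\lambda,\theta)$, let $\bT_\gamma$ be the poset of $\bL$-names for members of $\Col(\lambda,\gamma)$, ordered by forced extension. Modulo forced equality it has size $\gamma$, and it is ${<}\lambda$-closed. So $\Col(\mu,\gamma)$ is equivalent to $\Col(\mu,\gamma)\times\bT_\gamma$, and $\bE'$ absorbs the Easton-support product $\bT$ of the $\bT_\gamma$. Since $|\bL|\leq\lambda$, any name for an Easton subset of $(\lambda,\theta)$ is forced to be covered by a fixed Easton set in $V'$. Hence evaluating names gives the usual termspace projection from $\bL\times\bT$ to $\bL*\dot\bE(\lambda,\theta)$. Combining the two absorptions proves the claim.
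\end{proof}

Thus a $\theta$-c.c.\ forcing over $V[G_{\beta+1}]$ produces a $V'$-generic $\hat E\subseteq\bE(\mu,\theta)$, extending the generic filter at stage $\alpha$, such that $V'[\hat E]$ contains a $V[G_{\beta+1}]$-generic filter $H\subseteq\Col(\kappa,\lambda)$. Lift $i$ through stage $\alpha$, with target $N[\hat E]$. This model is closed under ${<}\theta$-sequences from $V'[\hat E]$, so it contains $H$ and $i[\lambda]$. It remains to lift $i$ through $\bP$ and $\bE(\lambda,\theta)$ inside $V'[\hat E]$.

The poset $i(\bP)$ is ${<}\theta$-directed closed, and it has at most $|i(\theta)|=\theta$ dense subsets in $N[\hat E]$. The pointwise image of the $\bP$-generic filter has size at most $\lambda$, so it has a lower bound. Below this bound we build an $N[\hat E]$-generic filter in $\theta$ steps and lift $i$. The new target $N'$ is still closed under ${<}\theta$-sequences.

For the last step we use Magidor's method of partial master conditions. Let $E$ be the generic filter for $\bE=\bE(\lambda,\theta)$. For $\gamma<\theta$ let $m_\gamma=\inf i[E\rest\gamma]\in i(\bE\rest\gamma)$. Then $m_{\gamma'}\rest i(\gamma)=m_\gamma$ for $\gamma<\gamma'$. List the maximal antichains of $i(\bE)$ in $N'$ as $\la\mathcal A_\xi:\xi<\theta\ra$. By the chain condition and $\sup i[\theta]=i(\theta)$, there is an increasing sequence $\la\gamma_\xi:\xi<\theta\ra$ in $\theta$ with $\mathcal A_\xi\subseteq i(\bE\rest\gamma_\xi)$. Recursively choose descending $q_\xi\in i(\bE\rest\gamma_\xi)$ below $m_{\gamma_\xi}$ and below a member of $\mathcal A_\xi$. This is possible because the infimum of the earlier conditions is coordinatewise compatible with $m_{\gamma_\xi}$. The $q_\xi$ generate an $N'$-generic filter including $i[E]$. So $i$ lifts to $V[G_{\beta+1}]$, and Lemma \ref{lem_good} applies.
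\end{proof}

\section{Through the singular cardinals}\label{sec_radin}

We work in the model $V_1$ of Proposition \ref{prop_prep}, keeping the notation $Z$ and $j:V_1\to M$. We will add a club of members of $Z\cup\{\omega\}$ and force with $\Col(\beta^+,\beta')$ between consecutive members $\beta<\beta'$. The forcing is a variant of Radin forcing with interleaved collapses, as developed by Cummings \cite{CumG}. Our collapses and guiding filters differ from his, so we give the proofs, which follow the usual pattern \cite{Git}.

We define \emph{guides} and \emph{points} by recursion on an inaccessible $\alpha$. Each point $v$ has an associated inaccessible $\kappa_v$, and $\Pi_\alpha\subseteq V_\alpha$ denotes the set of points $v$ with $\kappa_v<\alpha$.

A \emph{guide at $\alpha$} is a set $F$ of functions $h$ on $\Pi_\alpha$, with $h(v)\in\Col(\kappa_v^+,\alpha)$, that satisfies the following. Here $h$ \emph{eventually extends} $h'$ if $h(v)\supseteq h'(v)$ whenever $\kappa_v$ is large enough.
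\begin{enumerate}[label=(G\arabic*)]
\item Given at most $\alpha$ members of $F$, some $h\in F$ eventually extends each of them.
\item If $D_v\subseteq\Col(\kappa_v^+,\alpha)$ is dense open for each $v\in\Pi_\alpha$, then some $h\in F$ has $h(v)\in D_v$ for all $v$.
\end{enumerate}

A \emph{point} with $\kappa_w=\alpha$ is a triple $w=(\alpha,F_w,\la w(i):i<o(w)\ra)$, where $F_w$ is a guide at $\alpha$, $o(w)<\alpha^{++}$, and (P1) and (P2) below hold for each $i<o(w)$. We write $w\rest i$ for the triple with only the first $i$ measures. We put $\Fil(w)=\bigcap_{i<o(w)}w(i)$, which is $\pow(\Pi_\alpha)$ if $o(w)=0$.
\begin{enumerate}[label=(P\arabic*)]
\item $w(i)$ is an $\alpha$-complete ultrafilter on $\Pi_\alpha$ containing $\{v:\kappa_v>\xi\}$ for all $\xi<\alpha$. It is normal: if $Y_x\in w(i)$ for all $x\in V_\alpha$, then $\{v:(\forall x\in V_{\kappa_v})\ v\in Y_x\}\in w(i)$.
\item For every $Y\subseteq V_\alpha$,
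\begin{align*}
Y\in F_w&\iff\{v:Y\cap V_{\kappa_v}\in F_v\}\in w(i),\\
Y\in\Fil(w\rest i)&\iff\{v:Y\cap V_{\kappa_v}\in\Fil(v)\}\in w(i).
\end{align*}
\end{enumerate}

\begin{lemma}\label{lem_u}
There is a point $u$ with $\kappa_u=\delta$ such that $\{v:\kappa_v\in Z\}\in\Fil(u)$, and $u\in j(Y)$ for every $Y\in\Fil(u)$. In particular $o(u)>0$.
\end{lemma}

\begin{proof}
We first build a guide $F=\{h_\xi:\xi<\delta^+\}$ at $\delta$, in which each function eventually extends the earlier ones. There are $2^\delta=\delta^+$ instances of (G2), and we meet one at each successor stage. At a limit stage take a cofinal sequence $\la\xi_k:k<\rho\ra$ with $\rho\leq\delta$. Let the value at $v$ be the union of the longest $\subseteq$-increasing initial segment of $\la h_{\xi_k}(v):k<\min(\rho,\kappa_v)\ra$. By the regularity of $\delta$, this function eventually extends each $h_{\xi_k}$.

In $V_2$, define for $i<\delta^{++}$
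\[u_i=(\delta,F,\la U_k:k<i\ra),\qquad U_i=\{Y\subseteq\Pi_\delta:u_i\in j(Y)\}.\]
These objects lie in the common $H(\delta^{++})$. By induction each $u_i$ is a point in both $V_1$ and $M$, since (P1) and (P2) follow from $j(Y)\cap V_\delta=Y$ for $Y\subseteq V_\delta$. Each $U_i$ contains $\{v:\kappa_v\in Z\}$, as $\delta\in j(Z)$. The filters $\Fil(u_i)$ are decreasing subsets of a set of size $\delta^+$. So $\Fil(u_i)=\Fil(u_{i+1})$ for some $i$, and we take $u=u_i$.
\end{proof}

A \emph{constraint for $w$} is a function $\hat h\rest Y$ with $\hat h\in F_w$ and $Y\in\Fil(w)$. Write $h'\leq h$ if $\dom h'\subseteq\dom h$ and $h'(v)\supseteq h(v)$ for all $v\in\dom h'$. We record two properties, for $\alpha=\kappa_w$.
\begin{enumerate}[label=(C\arabic*)]
\item If $i<o(w)$ and $h$ is a constraint for $w\rest i$, then $h\rest\Pi_{\kappa_v}$ is a constraint for $v$, for $w(i)$-almost all $v$.
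\item Given constraints $h_x$ for $w$, $x\in V_\alpha$, there is a constraint $h$ for $w$ such that $v\in\dom h_x$ and $h(v)\supseteq h_x(v)$ whenever $v\in\dom h$ and $x\in V_{\kappa_v}$. In particular, fewer than $\alpha$ constraints have a common lower bound.
\end{enumerate}
The first follows from (P2), and the second from (G1) and normality.

\begin{definition}
Let $w$ be a point and $\rho<\kappa_w$ an infinite cardinal. A condition in $\bR(\rho,w)$ is a sequence
\[p=\la\rho,c_0,(w_1,h_1),c_1,\dots,c_{n-1},(w_n,h_n)\ra,\qquad n\geq1,\]
where the $w_k$ are points and $w_n=w$. Writing $\kappa_0=\rho$ and $\kappa_k=\kappa_{w_k}$, we require that $\kappa_0<\dots<\kappa_n$, that $c_k\in\Col(\kappa_k^+,\kappa_{k+1})$, that $h_k$ is a constraint for $w_k$, and that the part of $p$ preceding $(w_k,h_k)$ belongs to $V_{\kappa_v}$ for each $v\in\dom h_k$.

We put $q\leq p$ if every point of $p$ occurs in $q$ and the following hold.
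\begin{enumerate}
\item The collapse condition following $w_k$ in $q$ (following $\rho$, if $k=0$) extends $c_k$.
\item Suppose $(v,g)$ occurs in $q$, and $k\geq1$ is least with $\kappa_v\leq\kappa_k$. Then $g\leq h_k$. If $v\neq w_k$, then also $v\in\dom h_k$, and the collapse condition following $v$ extends $h_k(v)$.
\end{enumerate}
We put $q\leq^*p$ if in addition $q$ has the same points as $p$.
\end{definition}

The \emph{stem} of $p$ is $p$ without its last pair. Stems belong to $V_{\kappa_w}$, and a stem that belongs to $V_{\kappa_v}$ is also a stem for $\bR(\rho,v)$. When we write a condition by concatenation, each constraint is understood to be restricted to those $v$ for which the preceding part lies in $V_{\kappa_v}$. When $w$ is clear, $s\cat h$ abbreviates $s\cat(w,h)$.

A point $v\in\dom h_k$ \emph{can be added} to $p$ if $h_k\rest\Pi_{\kappa_v}$ is a constraint for $v$. Inserting $(v,h_k\rest\Pi_{\kappa_v})$ and $h_k(v)$ before $w_k$ then gives an extension of $p$. By (C1), the set of such $v$ is in $\Fil(w_k)$.

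Below a condition containing a point $v\neq w$, the forcing is the product of a cone in $\bR(\rho,v)$ and a cone in $\bR(\kappa_v,w)$. By (C2), every $\leq^*$-descending sequence of length at most $\rho$ has a $\leq^*$-lower bound.

\begin{lemma}\label{lem_separated}
$\bR(\rho,w)$ is $\kappa_w$-separated and has size at most $2^{\kappa_w}$.
\end{lemma}

\begin{proof}
There are $\kappa_w$ stems, and the conditions with a given stem form a centered set by (C2). If $o(w)=0$, the conditions with empty last constraint form a dense set of size $\kappa_w$, and we add their singletons to the family of centered sets. This settles that case.

Suppose $o(w)>0$ and $p\perp q$. Extend $q$ to $q'=s\cat h$, where $h$ is below the last constraint of $p$, and the stem of $p$ belongs to $V_{\kappa_v}$ for the last point $v$ of $s$. Suppose $r$ extends both $p$ and some condition with stem $s$. Let $s'$ be the part of $r$ up to and including the collapse condition following $v$. Then $s'\cat h$ extends both $p$ and $q'$, a contradiction.
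\end{proof}

\begin{lemma}\label{lem_prikry}
For every $p\in\bR(\rho,w)$ and every sentence $\varphi$ of the forcing language, some $q\leq^*p$ decides $\varphi$. Consequently $\bR(\rho,w)$ adds no subsets of $\rho$.
\end{lemma}

\begin{proof}
We use induction on $\alpha=\kappa_w$. First suppose that $w$ is the only point of $p$, say $p=s_0\cat h$. If $o(w)=0$, replace $h$ by the empty constraint; after this every extension is direct. So assume $o(w)>0$.

By (C2) there is a constraint $h_1\leq h$ such that, for every stem $s$, if some condition with stem $s$ decides $\varphi$, then $s\cat h_1$ decides it, necessarily in the same way.

Let $v\in\Pi_\alpha$ and let $s\in V_{\kappa_v}$ be a stem. Say that $d\in\Col(\kappa_v^+,\alpha)$ \emph{settles} $(s,v)$ if $s\cat(v,g)\cat d\cat h_1$ decides $\varphi$ for some constraint $g$ for $v$. The decision does not depend on $g$, and extensions of $d$ settle $(s,v)$ in the same way. Let $D_v$ be the set of $d$ that settle every $(s,v)$ which is settled by some extension of $d$. There are at most $\kappa_v$ stems to consider, so $D_v$ is dense open. By (G2) and (C2), take a constraint $h_2\leq h_1$ with $h_2(v)\in D_v$ for all $v\in\dom h_2$. Let $Y_s^+$ and $Y_s^-$ be the sets of $v\in\dom h_2$ such that $s\in V_{\kappa_v}$ and $h_2(v)$ settles $(s,v)$ positively or negatively, respectively.

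\begin{claim}
If $Y_s^+\in w(i)$ for some $i$, then $s\cat h_1\Vdash\varphi$. Likewise for $Y_s^-$ and $\neg\varphi$.
\end{claim}

\begin{proof}
For $v\in Y_s^+$ choose $g_v=\hat g_v\rest B_v$, with $\hat g_v\in F_v$ and $B_v\in\Fil(v)$, such that
\[t_v=s\cat(v,g_v)\cat h_2(v)\cat h_1\Vdash\varphi.\]
By normality there are $\hat g,B\subseteq V_\alpha$ with $\hat g\cap V_{\kappa_v}=\hat g_v$ and $B\cap V_{\kappa_v}=B_v$ for $w(i)$-almost all $v$. By (P2), $\hat g\in F_w$ and $g=\hat g\rest B$ is a constraint for $w\rest i$. Put
\begin{align*}
B^<&=\{x\in B:g\rest\Pi_{\kappa_x}\text{ is a constraint for }x\},\\
B^=&=\{v\in Y_s^+:g_v=g\rest\Pi_{\kappa_v}\},\\
B^>&=\{x\in\Pi_\alpha:B^=\cap\Pi_{\kappa_x}\in x(k)\text{ for some }k<o(x)\}.
\end{align*}
Then $B^=\in w(i)$, and $B^<\in w(k)$ for $k<i$ by (C1). Applying (P2) to the complement of $B^=$ gives $B^>\in w(k)$ for $i<k<o(w)$. So there is a constraint $h'$ for $w$, below both $h_2$ and $\hat g$, whose domain is included in $B^<\cup B^=\cup B^>$. By the choice of $h_1$, it suffices to show that every $r\leq s\cat h'$ is compatible with some $t_v$.

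Call a point of $r$ \emph{new} if it is not $w$ and lies above all points of $s$. Let $y$ be the first new point outside $B^<$, or $w$ if there is none. If $y\notin B^=$, then $B^=\cap\Pi_{\kappa_y}$ belongs to one of the measures of $y$, so we can add a member of $B^=$ to $r$ just below $y$. Thus we may assume that $r$ has a new point $v\in B^=$, and that all earlier new points are in $B^<$. For each new point $x$ up to and including $v$, the function $g\rest\Pi_{\kappa_x}$ is a constraint for $x$. Strengthen the constraint of $r$ at $x$ to lie below it. The resulting condition extends $t_v$. Indeed, the new points below $v$ are in $\dom g_v$, the collapse conditions following them extend the values of $g_v$ since $h'\leq\hat g$, and the requirements from $v$ upward hold since $h'\leq h_2\leq h_1$.
\end{proof}

If $Y_s^+$ or $Y_s^-$ belongs to no $w(i)$, then its complement is in $\Fil(w)$. So by normality we can restrict $h_2$ to a constraint $h_3$ such that any set $Y_s^\pm$ that meets $\dom h_3$ belongs to some $w(i)$. Take $q\leq s_0\cat h_3$ deciding $\varphi$ with as few points as possible; say $q\Vdash\varphi$. Suppose $q$ has a point other than $w$, and write $q=s\cat(v,g)\cat d\cat h'$. Then $v\in\dom h_3$ and $d\supseteq h_2(v)$. By the choice of $h_1$, $d$ settles $(s,v)$ positively. Since $h_2(v)\in D_v$, we get $v\in Y_s^+$. By the claim, $s\cat h_3\Vdash\varphi$. This condition extends $s_0\cat h_3$ and has fewer points than $q$, a contradiction. So $q\leq^*p$.

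Now suppose $p$ has more than one point, and let $v$ be its last point before $w$. Factor $p$ as $(p_0,p_1)\in\bR(\rho,v)\times\bR(\kappa_v,w)$. The upper factor forces that there is a maximal antichain below $p_0$ whose members decide $\varphi$. By Lemma \ref{lem_separated}, this antichain together with the decisions is coded by a subset of $\kappa_v$. By the case already proved and the closure of $\leq^*$, some $q_1\leq^*p_1$ decides that subset completely. By the induction hypothesis, some $q_0\leq^*p_0$ decides whether the generic filter meets the part of the antichain that forces $\varphi$. Then $(q_0,q_1)$ decides $\varphi$.

The last assertion of the lemma follows from the closure of $\leq^*$.
\end{proof}

\begin{lemma}\label{lem_regular}
If $u$ is as in Lemma \ref{lem_u}, then $\bR(\omega,u)$ preserves the regularity of $\delta$.
\end{lemma}

\begin{proof}
Let $\dot f$ name a function from some $\eta<\delta$ into $\delta$, and let $p$ be a condition with stem $s_0$. By (C2), take a constraint $h$ below the last constraint of $p$ such that, for each stem $s$ and each $\xi<\eta$, if some condition with stem $s$ decides $\dot f(\xi)$, then $s\cat h$ does. Let $S_\xi\subseteq V_\delta$ be the set of stems $s$ for which this happens. Let $Y$ be the set of $v\in\Pi_\delta$ such that, for all $\xi<\eta$, every condition in $\bR(\omega,v)$ has an extension with stem in $S_\xi$. Since $\bR(\omega,u)$ is the same in $M$ and $j(S_\xi)\cap V_\delta=S_\xi$, we have $u\in j(Y)$. By Lemma \ref{lem_u}, $Y$ meets every set in $\Fil(u)$. So we can add some $v\in Y$ to $s_0\cat h$, obtaining $q\leq p$.

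Given $r\leq q$ and $\xi<\eta$, extend the part of $r$ in $\bR(\omega,v)$ so that its stem $s$ is in $S_\xi$. The resulting condition is below $s\cat h$. So $q$ forces that every value $\dot f(\xi)$ is the one decided by $s\cat h$ for some $s\in S_\xi\cap V_{\kappa_v}$. There are fewer than $\delta$ such values, so $q$ forces $\dot f$ to be bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Let $G\subseteq\bR(\omega,u)$ be generic over $V_1$, containing a condition $\la\omega,\emptyset,(u,h)\ra$ with $\dom h\subseteq\{v:\kappa_v\in Z\}$. Let $C\subseteq Z\cup\{\omega\}$ consist of $\omega$ and the $\kappa_v$ for the points $v\neq u$ occurring in $G$. Throughout this proof, $\beta^+$ for $\beta\in C$ is computed in $V_1$.

The set $C$ is unbounded in $\delta$ because $o(u)>0$. It is closed, because if $\kappa_{k-1}<\xi<\kappa_k$ in some condition, we can shrink $\dom h_k$ to force $C\cap(\kappa_{k-1},\xi]=\emptyset$. Let $v$ be a point occurring in $G$. If $o(v)>0$, then by density $\kappa_v$ is a limit point of $C$. If $o(v)=0$, then some condition in $G$ has the empty constraint at $v$. It follows that if $\beta_0<\dots<\beta_m$ are consecutive members of $C$, then $V_1[G]$ is a generic extension of $V_1$ by
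\begin{equation}\label{eq_factor}
\bQ\times\prod_{k<m}\Col(\beta_k^+,\beta_{k+1})\times\bR(\beta_m,u).
\end{equation}
Here $\bQ$ is trivial if $\beta_0=\omega$, and otherwise $\bQ=\bR(\omega,v)$ for the point $v$ in $G$ with $\kappa_v=\beta_0$.

The last factor in \eqref{eq_factor} adds no subsets of $\beta_m$. The product of the other factors is $\beta_m$-centered and has size at most $2^{\beta_m}$, so a nice name for a subset of $\beta_m$ with respect to it is coded by a subset of $\beta_m$. Hence every subset of $\beta_m$ in $V_1[G]$ is added by these other factors alone. Taking $m=0$, we see that for each $\beta\in C$, the cardinal $\beta^+$ is preserved and $\beta$ has $\beta^+$ subsets in $V_1[G]$. Also, the next member of $C$ after $\beta$ is collapsed to $\beta^+$.

So the successor cardinals of $V_1[G]$ below $\delta$ are exactly the $\beta^+$ for $\beta\in C$, and the uncountable limit cardinals below $\delta$ are the limit points of $C$. Every infinite cardinal below $\delta$ is $|\beta|$ for some $\beta\in C$, so $\GCH$ holds below $\delta$. By Lemma \ref{lem_regular}, $\delta$ is inaccessible.

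Let $\kappa<\delta$ be a successor cardinal of $V_1[G]$, and let $n<\omega$. Take consecutive members $\beta_0<\dots<\beta_{n+2}$ of $C$ with $\kappa=\beta_0^+$, and put
\[\mu=\beta_0,\quad\lambda=\beta_{n+1},\quad\theta=\beta_{n+1}^+,\quad\gamma=\beta_{n+2},\quad\bH=\prod_{k\leq n}\Col(\beta_k^+,\beta_{k+1}).\]
For $m=n+2$, the product \eqref{eq_factor} is $\bQ\times\bH\times\Col(\theta,\gamma)\times\bR(\gamma,u)$. In $V_1$, the pair $(\kappa,\lambda)$ is good by Proposition \ref{prop_prep}, and $\bQ$ is $\mu$-separated of size at most $\kappa$ by Lemma \ref{lem_separated}. By Theorem \ref{thm_coding}, the extension by the first three factors has a rigid saturated ideal on $\pow_\kappa\lambda$.

There $2^{|\lambda|}=\theta$, so the quotient algebra, its antichains and its automorphisms are all coded by subsets of $\theta$. The last factor adds no subsets of $\gamma$ to that extension. So the ideal remains rigid and saturated in $V_1[G]$, where $|\lambda|=\kappa^{+n}$. The case $n=0$ gives a rigid normal saturated ideal on $\kappa$.
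\end{proof}

\section{Counting automorphisms}\label{sec_count}

The bit $\varepsilon$ in the proof of Theorem \ref{thm_coding} was written into the embedding but was not recorded by the trees. Letting it vary produces just a few automorphisms.

\begin{proof}[Proof of Theorem \ref{thm_count}]
In both models the rigid ideal on $\kappa$ comes from Theorem \ref{thm_coding}, applied so that $|\lambda|=\kappa$ and $\theta=2^\kappa$ in the extension. We work in the model $W$ of that proof, which has the same subsets of $\theta$ as the final model.

For $\varepsilon<2$, let $U_\varepsilon$ and $J_\varepsilon$ be the ultrafilter and the ideal constructed with that value of $\varepsilon$. By Claim \ref{claim_inter}, each of $U_0$ and $U_1$ is computed from the other by way of $A$. So the quotients by $J_0$ and $J_1$ are mapped onto the same complete subalgebra $\bC$ of $\mathcal B(\bF)$. We have $|\bC|\leq2^\kappa=\theta$. Also $\bC$ adds a new branch to some $T_\sigma$, all of whose proper initial segments are in $W$. No forcing of size less than $\theta$ can do this, so $|\bC|=\theta$.

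Since $j(h)(\kappa)=\varepsilon$, the ideal $J_\varepsilon$ concentrates on $\{z:z\cap\kappa\in\kappa\text{ and }h(z\cap\kappa)=\varepsilon\}$. These two sets are disjoint, so $J_0\cap J_1$ is a saturated ideal with quotient $\bC\times\bC$. For each $a\in\bC$, exchanging the two coordinates below $a$ is an automorphism of $\bC\times\bC$. This gives $\theta$ automorphisms.

Conversely, a generic filter for $\bC\times\bC$ consists of a choice of coordinate and a generic filter for $\bC$. By \eqref{eq_definable}, the latter is determined by the generic extension. So every automorphism $\pi$ fixes $(a,a)$ for all $a\in\bC$. These elements and $(1,0)$ generate $\bC\times\bC$, so $\pi$ is determined by $\pi(1,0)$. There are therefore exactly $\theta$ automorphisms.
\end{proof}

Two natural strengthenings are not obtained here. The proof of Theorem \ref{thm_global} lifts an embedding through only finitely many of the collapses above $\kappa$, and the proof of Theorem \ref{thm_local} uses Cohen subsets of $\mu$ to obtain the absorption.

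\begin{question}
Is it consistent with $\GCH$ that $\pow_\kappa\lambda$ carries a rigid saturated ideal for every successor cardinal $\kappa$ and every regular $\lambda\geq\kappa$?
\end{question}

\begin{question}
Suppose $\GCH$ holds, $\mu$ is singular, and $\mu^+$ carries a saturated ideal. Is there a forcing extension, preserving cardinals and $\GCH$, in which $\mu^+$ carries a rigid saturated ideal?
\end{question}

\end{document}
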